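\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=black,urlcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Algorithmic regularity by bisection]{A short proof of the algorithmic regularity lemma for $L_p$ regular sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

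\thanks{2020 \textit{Mathematics Subject Classification}: 05C35, 05C85, 68R05.}
\thanks{\textit{Key words}: sparse matrices, algorithmic regularity lemma, bisection, entropy.}

\begin{abstract}
We give a short proof of the algorithmic regularity lemma of Karageorgos and Brazitikos for $L_p$ regular matrices
$(1<p\le\infty)$. The algorithm repeatedly cuts every class of rows and of columns in half, at a median. Cells that are
too small never appear, and the regularity hypothesis is used only once. The proof also improves the bounds and yields
equitable partitions.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Overview}

The weak regularity lemma of Frieze and Kannan \cite{FK} approximates a dense matrix, efficiently and in the cut norm, by
a matrix which is constant on each of a bounded number of rectangles. Coja-Oghlan, Cooper and Frieze \cite{CCF} obtained
a version for sparse matrices without dense spots. Karageorgos and Brazitikos \cite{KB} extended it to the $L_p$ regular
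matrices of Borgs, Chayes, Cohn and Zhao \cite{BCCZ}.

The difficulty in this setting is that the hypothesis says nothing about partitions with very small cells, while the
usual refinement step may create such cells. Most of the proof in \cite{KB} is spent on avoiding them and on estimating the
resulting error. Our aim is to show that this work is unnecessary. At the cost of an absolute constant factor, the
refinement step can cut every class of rows and of columns into two \emph{halves}.

\subsubsection{ \ }

We keep the notation of \cite{KB}. Let $n_1,n_2$ be positive integers, write $[n]\coloneqq\{1,\dots,n\}$, and let $\bmu$
be the uniform probability measure on $[n_1]\times[n_2]$. A \emph{matrix} is a real function $h$ on $[n_1]\times[n_2]$.
Its $L_p$ norms are taken with respect to $\bmu$, and its \emph{cut norm} is
\[ \|h\|_\square\coloneqq\max_{S\subseteq[n_1],\ T\subseteq[n_2]}\Big|\sum_{(x,y)\in S\times T}h(x,y)\Big|. \]
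Thus $\|h\|_\square=n_1n_2\|h\|_{L_1}$ whenever $h\ge0$.

The family of all rectangles $S\times T\subseteq[n_1]\times[n_2]$ is denoted by $\cals$. Cells of partitions are always
nonempty. Given a partition $\calp\subseteq\cals$ of $[n_1]\times[n_2]$, we let $\iota(\calp)$ be the least of the numbers
$|S|/n_1$ and $|T|/n_2$ over all $S\times T\in\calp$. We write $\cala_\calp$ for the algebra generated by $\calp$, so that
$\ave(h\,|\,\cala_\calp)$ is obtained by averaging $h$ over each cell of $\calp$.

If $\calr_1$ and $\calr_2$ are partitions of $[n_1]$ and $[n_2]$, their \emph{product} is the partition
$\calr_1\otimes\calr_2\coloneqq\{S\times T: S\in\calr_1,\ T\in\calr_2\}$. A partition of $[n]$ is \emph{equitable} if the
sizes of its cells differ by at most one.

\subsubsection{ \ }

The pseudorandomness condition is the following.

\begin{defn}[\cite{BCCZ,KB}] \label{defn1.1}
Let $0<\eta\le1$, $C\ge1$ and $1\le p\le\infty$. We say that $f\colon[n_1]\times[n_2]\to\{0,1\}$ is
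\emph{$(C,\eta,p)$-regular} if
\[ \|\ave(f\,|\,\cala_\calp)\|_{L_p}\le C\,\|f\|_{L_1} \]
whenever $\calp\subseteq\cals$ is a partition of $[n_1]\times[n_2]$ with $\iota(\calp)\ge\eta$.
\end{defn}

\subsection{The main result}

From now on, $0<\ee<1/2$, $C\ge1$ and $1<p\le\infty$ are arbitrary, and we put $p^\dagger\coloneqq\min\{2,p\}$ and
$q\coloneqq p^\dagger/(p^\dagger-1)$. We prove the theorem of Karageorgos and Brazitikos in the following stronger form.

\begin{thm} \label{thm1.2}
There are a constant $a_1>0$, a deterministic algorithm and a polynomial\, $\Pi_0$, all independent of $\ee$, $C$ and $p$,
with the following property. Let $\tau$ be a positive integer and $\eta$ a real number such that
\begin{equation} \label{eq1.1}
\tau\ge\frac{a_1\,q\ln C}{\ee^2} \quad\text{and}\quad 0<\eta\le2^{-\tau-1}.
\end{equation}
Given $\tau$ and
\begin{itemize}
\item[$\mathtt{INP}$:] a $(C,\eta,p)$-regular matrix $f\colon[n_1]\times[n_2]\to\{0,1\}$,
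\end{itemize}
the algorithm returns, in time at most $\tau\cdot\Pi_0(n_1n_2)$,
\begin{itemize}
\item[$\mathtt{OUT}$:] a partition $\calp\subseteq\cals$ of $[n_1]\times[n_2]$ which satisfies $|\calp|\le4^\tau$,
$\iota(\calp)\ge\eta$ and
\begin{equation} \label{eq1.2}
\|f-\ave(f\,|\,\cala_\calp)\|_\square\le\ee\,\|f\|_\square.
\end{equation}
\end{itemize}
Moreover, $\calp$ is the product of two equitable partitions.
\end{thm}

The original statement \cite[Theorem 1.3]{KB} has running time $\tau4^\tau\cdot\Pi_0(n_1n_2)$ and parameters
\begin{equation} \label{eq1.3}
\tau=\Big\lceil\frac{a_1\,C^2}{(p^\dagger-1)\,\ee^2}\Big\rceil \quad\text{and}\quad
\eta=\Big(\frac{a_2\,\ee}{C}\Big)^{\sum_{i=1}^{\tau+1}(\frac{2}{p^\dagger}+1)^{i-1}q^i}
\end{equation}
for some absolute constants $a_1,a_2>0$. It is a special case of Theorem \ref{thm1.2}, with $a_2=1$. Indeed, this $\tau$
satisfies \eqref{eq1.1} because $p^\dagger\ln C\le2\ln C\le C^2$. So does this $\eta$, because $\ee/C<1/2$ and the
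exponent is a sum of $\tau+1$ terms, each at least $1$. Notice that \eqref{eq1.1} allows $\tau$ to be logarithmic rather
than quadratic in $C$, and $1/\eta$ to be exponential rather than doubly exponential in $\tau$.

Let us compare the proof with earlier ones. The arguments in \cite[Section 4.1]{BR}, \cite[Section 4]{BCCZ},
\cite[Section 5]{DKK} and \cite{KB} take a set on which the current approximation fails, perturb it so that it cuts off
no small cell, and use the regularity hypothesis to show that the perturbation carries little mass. In \cite{KB} this
takes three lemmas, and the number of steps is then bounded by a martingale inequality of Ricard and Xu \cite{RX}. Bodwin
and Vempala \cite{BV} give a different algorithm, for $p\ge2$ and under a stronger hypothesis which covers partitions with
small cells as well.

The closest argument, and the simplest earlier one that we know, is due to Mehrdad \cite[Theorem 3.2]{Me}. It proves an
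existence statement for graphons under an $L\log L$ condition, and it bounds the number of steps by an entropy-type
potential. It still has to merge small cells, to bound the mass of small sets and of thin strips
\cite[Lemmas 2.2 and 3.1]{Me}, and to check that the discrepancy survives the merging.

We also count steps by entropy, and we claim no novelty for this. Entropy appears in the regularity arguments of Tao
\cite{Tao} and Fox \cite{Fox}, and it was combined with Pinsker's inequality by Moshkovitz and Shapira
\cite[Section 3]{MS} and by Pascadi \cite[Appendix C]{Pa}. Our contribution is the refinement step, which we have not seen
elsewhere. It replaces the whole treatment of small cells by one inequality about a sorted list of numbers
(Lemma \ref{lem3.1}). It involves no thresholds and no error terms, and it needs no regularity hypothesis.

The only result that we quote, apart from textbook inequalities, is the cut norm algorithm of Alon and Naor \cite{AN},
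which is a subroutine in \cite{KB} too. It serves only to make the running time polynomial. For the existence of $\calp$
one can use instead a rectangle that attains the cut norm.

\subsection{Organization of the paper}

Section 2 contains the two known tools, and Section 3 the refinement step. Theorem \ref{thm1.2} is proved in Section 4.
In Section 5 we apply the same algorithm under a weaker hypothesis.


\section{Background material}

\subsection{Entropy}

For a matrix $g\ge0$ with $\int g\,d\bmu=1$ we set $H(g)\coloneqq\int g\ln g\,d\bmu$, where $0\ln0=0$. The next estimate
is a case of Pinsker's inequality, with the constant $4$ in place of $2$. We include its standard proof.

\begin{prop} \label{prop2.1}
Let $g\ge0$ be a matrix with $\int g\,d\bmu=1$, and let $\bar g=\ave(g\,|\,\cala_\calp)$ for some partition
$\calp\subseteq\cals$ of $[n_1]\times[n_2]$. Then
\[ \|g-\bar g\|_{L_1}^2\le4\,\big(H(g)-H(\bar g)\big). \]
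\end{prop}

\begin{proof}
On every cell of $\calp$, either $g$ and $\bar g$ both vanish, or $\bar g$ is a positive constant and $g\ln\bar g$ and
$\bar g\ln\bar g$ have the same integral. Since $\ln t\ge2(1-t^{-1/2})$ for $t>0$, it follows that
\[ H(g)-H(\bar g)=\int_{\{g>0\}}g\ln\frac{g}{\bar g}\,d\bmu\ge2-2\int\sqrt{g\bar g}\,d\bmu
=\|\sqrt g-\sqrt{\bar g}\|_{L_2}^2. \]
By the Cauchy--Schwarz inequality, $\|g-\bar g\|_{L_1}\le\|\sqrt g-\sqrt{\bar g}\|_{L_2}\|\sqrt g+\sqrt{\bar g}\|_{L_2}$,
and the last factor is at most $2$.
\end{proof}

\subsection{Approximating the cut norm}

Below, \emph{polynomial time} means deterministic time polynomial in the binary length of the input.

\begin{prop}[Alon and Naor \cite{AN}] \label{prop2.2}
There are an absolute constant $a_0>0$ and a polynomial time algorithm with
\begin{itemize}
\item[$\mathtt{INP}$:] a matrix $h\colon[n_1]\times[n_2]\to\qq$;
\item[$\mathtt{OUT}$:] sets $S\subseteq[n_1]$ and $T\subseteq[n_2]$ such that
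$\big|\sum_{(x,y)\in S\times T}h(x,y)\big|\ge a_0\|h\|_\square$.
\end{itemize}
\end{prop}


\section{Preparatory lemmas}

A \emph{bisection} of a partition $\calr$ of $[n]$ is a partition obtained by splitting every $R\in\calr$ into two sets of
sizes $\lceil|R|/2\rceil$ and $\lfloor|R|/2\rfloor$. (If $|R|=1$, the empty set is discarded.) The first lemma says that
averaging over a suitable bisection retains a third of the $L_1$ norm of any given function.

\begin{lem} \label{lem3.1}
There is a polynomial time algorithm with
\begin{itemize}
\item[$\mathtt{INP}$:] a partition $\calr$ of $[n]$ and a function $u\colon[n]\to\qq$;
\item[$\mathtt{OUT}$:] a bisection $\calr'$ of $\calr$ and a function $s\colon[n]\to\{-1,1\}$, constant on every cell
of $\calr'$, such that
\begin{equation} \label{eq3.1}
\sum_{x}|u(x)|\le3\sum_{x}s(x)\,u(x).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
It is enough to split each $R\in\calr$ into sets $A$ and $B$ of the prescribed sizes so that
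\begin{equation} \label{eq3.2}
\sum_R|u|\le3\,\Big|\sum_Au\Big|+3\,\Big|\sum_Bu\Big|.
\end{equation}
Indeed, on every new cell we then let $s$ be the sign of the sum of $u$ over that cell (taking $1$ if the sum is zero), and
\eqref{eq3.1} follows by summing over $R$.

Fix $R$. Since \eqref{eq3.2} is unchanged when $u$ is replaced by $-u$, we may assume that $u\ge0$ on at least half of $R$.
Sort $R$ by decreasing value of $u$, let $A$ consist of the first $\lceil|R|/2\rceil$ points, and let $B=R\setminus A$.
Then $u\ge0$ on $A$. Writing $u^+=\max\{u,0\}$, we also have $\sum_Bu^+\le\sum_Au$, because $|B|\le|A|$ and no value of
$u^+$ on $B$ exceeds a value of $u$ on $A$. As $|u|=2u^+-u$, we get
\[ \sum_R|u|=\sum_Au+2\sum_Bu^+-\sum_Bu\le3\sum_Au-\sum_Bu, \]
which implies \eqref{eq3.2}. The construction requires only sorting and addition.
\end{proof}

We now apply this to the rows and then to the columns. Replacing the two sides of a rectangle one at a time is a familiar
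way of handling the cut norm.

\begin{lem} \label{lem3.2}
There is a polynomial time algorithm with
\begin{itemize}
\item[$\mathtt{INP}$:] partitions $\calr_1$ of $[n_1]$ and $\calr_2$ of $[n_2]$, and a matrix
$h\colon[n_1]\times[n_2]\to\qq$;
\item[$\mathtt{OUT}$:] bisections $\calr_1'$ of $\calr_1$ and $\calr_2'$ of $\calr_2$ whose product
$\calq=\calr_1'\otimes\calr_2'$ satisfies
\begin{equation} \label{eq3.3}
a_0\,\|h\|_\square\le9\,n_1n_2\,\|\ave(h\,|\,\cala_\calq)\|_{L_1}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $S,T$ be the sets given by Proposition \ref{prop2.2}. Lemma \ref{lem3.1}, applied to $\calr_1$ and
$u(x)\coloneqq\sum_{y\in T}h(x,y)$, gives a bisection $\calr_1'$ and signs $s$. Applied to $\calr_2$ and
$v(y)\coloneqq\sum_xs(x)h(x,y)$, it gives a bisection $\calr_2'$ and signs $t$. Then
\[ \begin{split}
a_0\,\|h\|_\square\le\sum_x|u(x)| &\le3\sum_xs(x)u(x)=3\sum_{y\in T}v(y)\\
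&\le3\sum_y|v(y)|\le9\sum_{x,y}s(x)t(y)h(x,y).
\end{split} \]
The function $s(x)t(y)$ is constantly $1$ or constantly $-1$ on every cell of $\calq$. Hence the last sum is at most
$\sum_{Q\in\calq}\big|\sum_Qh\big|=n_1n_2\,\|\ave(h\,|\,\cala_\calq)\|_{L_1}$.
\end{proof}


\section{Proof of Theorem \ref{thm1.2}}

The algorithm bisects $\tau$ times and returns the partition whose refinement changed the conditional expectation least.
Lemma \ref{lem3.2} bounds the error by this change, and Proposition \ref{prop2.1} shows that the change is small.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Set $a_1\coloneqq(18/a_0)^2$. If $f=0$, we return the trivial partition. Otherwise let $g\coloneqq f/\|f\|_{L_1}$, and
write $g_m\coloneqq\ave(g\,|\,\cala_{\calp_m})$ for the product partitions $\calp_m$ constructed as follows.
\medskip

\noindent$\mathtt{InitialStep}$: Let $\calp_0\coloneqq\{[n_1]\}\otimes\{[n_2]\}$, so that $g_0=1$.
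\medskip

\noindent$\mathtt{GeneralStep}$: For $m=0,\dots,\tau-1$, apply Lemma \ref{lem3.2} to the two factors of $\calp_m$ and the
matrix $g-g_m$. Call the resulting product $\calp_{m+1}$, and compute $\delta_m\coloneqq\|g_{m+1}-g_m\|_{L_1}$.
\medskip

\noindent$\mathtt{FinalStep}$: Return $\calp\coloneqq\calp_k$, where $k\in\{0,\dots,\tau-1\}$ minimizes $\delta_k$.
\medskip

Every $\calp_m$ has at most $n_1n_2$ cells, and the entries of $g$ and $g_m$ are quotients of integers not exceeding
$(n_1n_2)^2$. So the running time is at most $\tau\cdot\Pi_0(n_1n_2)$ for an absolute polynomial $\Pi_0$.

By induction, $m$ successive bisections of $\{[n]\}$ leave at most $2^m$ cells, each of size $\lfloor n/2^m\rfloor$ or
$\lceil n/2^m\rceil$. These sizes are at least $n/2^{m+1}$, since cells are nonempty and
$\max\{1,\lfloor z\rfloor\}\ge z/2$ for $z>0$. Thus, for every $m\le\tau$, the factors of $\calp_m$ are equitable and
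\begin{equation} \label{eq4.1}
|\calp_m|\le4^\tau \quad\text{and}\quad \iota(\calp_m)\ge2^{-\tau-1}\ge\eta.
\end{equation}

It remains to prove \eqref{eq1.2}. As $\calp_{m+1}$ refines $\calp_m$, we have
\[ \ave(g_{m+1}\,|\,\cala_{\calp_m})=g_m \quad\text{and}\quad \ave(g-g_m\,|\,\cala_{\calp_{m+1}})=g_{m+1}-g_m. \]
The first identity, Proposition \ref{prop2.1} and $H(g_0)=0$ give
\[ \tau\,\delta_k^2\le\sum_{m=0}^{\tau-1}\delta_m^2\le4\sum_{m=0}^{\tau-1}\big(H(g_{m+1})-H(g_m)\big)=4H(g_\tau). \]
The second identity and \eqref{eq3.3} give $a_0\|g-g_k\|_\square\le9\,n_1n_2\,\delta_k$. Multiplying by $\|f\|_{L_1}/a_0$,
we obtain
\begin{equation} \label{eq4.2}
\|f-\ave(f\,|\,\cala_\calp)\|_\square\le\frac{9\,\delta_k}{a_0}\,\|f\|_\square
\le\Big(\frac{a_1H(g_\tau)}{\tau}\Big)^{1/2}\,\|f\|_\square.
\end{equation}

Only now do we use the regularity of $f$. Together with \eqref{eq4.1}, it yields
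$\|g_\tau\|_{L_{p^\dagger}}\le\|g_\tau\|_{L_p}\le C$. By Jensen's inequality for the probability measure $g_\tau\,d\bmu$,
\[ H(g_\tau)=\frac{1}{p^\dagger-1}\int\ln\big(g_\tau^{\,p^\dagger-1}\big)\,g_\tau\,d\bmu
\le\frac{1}{p^\dagger-1}\,\ln\int g_\tau^{\,p^\dagger}\,d\bmu\le q\ln C. \]
Hence $a_1H(g_\tau)/\tau\le\ee^2$ by \eqref{eq1.1}, and \eqref{eq1.2} follows from \eqref{eq4.2}.
\end{proof}


\section{Applications}

The results on tensors and MAX-CSP instances in \cite[Section 5]{KB} use the regularity lemma only through its statement,
and we do not repeat them. We record instead what \eqref{eq4.2}, which holds for every nonzero $\{0,1\}$ matrix, gives
without $L_p$ regularity.

\subsection{Matrices of bounded entropy}

The following is an algorithmic counterpart, for matrices, of Mehrdad's $L\log L$ regularity lemma \cite[Theorem 3.2]{Me}.

\begin{cor} \label{cor5.1}
Let $K\ge0$, and let $\tau\ge a_1K/\ee^2$ be a positive integer. Let $f\colon[n_1]\times[n_2]\to\{0,1\}$ be nonzero, and
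assume that
\[ H\big(\ave(f\,|\,\cala_\calq)/\|f\|_{L_1}\big)\le K \]
whenever $\calq$ is a product of two equitable partitions with at most $2^\tau$ cells each. Then the conclusion of
Theorem \ref{thm1.2} holds for $f$ with $\eta=2^{-\tau-1}$.
\end{cor}

\begin{proof}
The partition $\calp_\tau$ of Section 4 is such a product, so $H(g_\tau)\le K$ in \eqref{eq4.2}.
\end{proof}

\subsection{Arbitrary matrices}

Let $f$ be any $\{0,1\}$ matrix of density $d=\|f\|_{L_1}\in(0,1)$. All averages of $f/d$ are at most $1/d$, so
Corollary \ref{cor5.1} applies with $K=\ln(1/d)$. The algorithm therefore achieves \eqref{eq1.2} with
$\tau=\lceil a_1\ee^{-2}\ln(1/d)\rceil$. For earlier weak regularity lemmas whose bounds depend only on $\ee$ and the
density, see \cite[Appendix C]{Pa} and \cite{IV}.


\end{document}
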